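\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\Pol}{\mathcal P}
\newcommand{\SO}{\mathcal O}

\begin{document}

\title[Monoreal extensions and stable rationality]{Monoreal extensions and stable rationality in real algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the real hypersurface $x_1^2+\cdots+x_k^2=f$ is stably rational over $\R$, for all large $k$ in an explicit arithmetic progression, as soon as the polynomial $f$ defines a smooth compact contractible domain $\{f\geq 0\}$. There is no condition on the degree of $f$. We also show that the product of any closed connected manifold with $S^2$ is the real locus of a smooth projective geometrically rational variety.
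\end{abstract}

\maketitle

A finite bijective map between real algebraic sets need not be birational: the curve $t^3=1+z^2$ projects bijectively, with degree three, onto the $z$-axis. Fichou, Monnier and Quarez meet this curve in the normalization of Koll\'ar's surface, and prove that it cannot occur in this way when the normalization is totally real \cite[Sect. 3]{FMQ}. In \cite{FMQ2} they single out the field extensions responsible for the phenomenon, which they call monoreal. The purpose of this paper is to show that monoreal extensions allow one to deduce rationality properties of a real variety from topological information alone.

The real locus of a smooth projective variety which is stably rational over $\R$ is connected. For geometrically rational surfaces, Comessatti proved that connectedness implies rationality \cite{Co}. This fails in dimension three, by work of Benoist and Wittenberg \cite{BW}. Positive results have been obtained for particular families, such as four-dimensional intersections of two quadrics \cite{HKT}. For quadric bundles without a rational section, the problem is already delicate for the threefolds $x^2+y^2+z^2=u\,p(u)$ studied by Colliot-Th\'el\`ene and Pirutka \cite{CP}; see also \cite{CPS}.

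We consider quadric bundles of this shape, over a base of any dimension and with a discriminant of any degree. For $f\in\R[b_1,\ldots,b_m]$, set
$$X_{f,k}=\{(b,x)\in\R^m\times\R^k\mid x_1^2+\cdots+x_k^2=f(b)\}.$$
When $f$ takes a negative value, the projection to $\R^m$ has no rational section. Our main result is the following.

\begin{thmA}
Let $f\in\R[b_1,\ldots,b_m]$ have $0$ as a regular value, and assume that $\{f\geq0\}$ is compact and contractible. Fix $l\geq 1$ with $m+l\geq 6$. Then $X_{f,k}$ is stably rational over $\R$ for every sufficiently large $k\equiv l \pmod{2^{m+l}}$.

If $\{f\geq 0\}$ is diffeomorphic to a ball, one may also take $l=0$. If it is convex, the conclusion holds for every multiple $k$ of $2^m$ with $k\geq\deg f$.
\end{thmA}

The polynomial $f$ may be general among polynomials of its degree. For instance, the theorem applies to every nonsingular plane curve whose real locus is a single oval, with $k$ a large multiple of $4$.

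The proof has an algebraic part and a topological part. The algebraic part says that $x_1^2+\cdots+x_k^2=G(s)$ is stably rational over a real function field when $G$ is monoreal and $k$ is large and sufficiently divisible. It compares this variety with an intersection of quadrics containing a large linear space. The model for this comparison is the use of torsors over Ch\^atelet surfaces by Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS}. The topological part thickens a contractible domain and makes it convex by a biregular change of coordinates. Projecting the boundary from one of its points then gives a monoreal extension.

In the opposite direction, Nash asked whether every closed connected manifold has a rational model \cite{Na}. For smooth projective varieties the answer is negative, even when rationality is only required over $\C$. This is due to Comessatti for surfaces, and to Viterbo for hyperbolic manifolds of higher dimension \cite{Kh}. Koll\'ar obtained a positive answer in dimension three by giving up projectivity \cite{Ko}. The same equations, with only two squares, show that one extra factor removes every obstruction to geometric rationality.

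\begin{thmB}
For every closed connected smooth manifold $M$, the product $M\times S^2$ is diffeomorphic to the real locus of a smooth projective geometrically rational variety.
\end{thmB}

Two questions are left open. We do not know whether the varieties of Theorem A are rational. Nor do we prove that $M\times S^k$ has a smooth projective model which is stably rational over $\R$ when $M$ is arbitrary.

The first section collects the facts on sums of squares that we need. The second deals with monoreal polynomials, and the third proves Theorem A. The last section is devoted to domains which are not contractible. It shows that a ball cannot be replaced by a spherical shell in Theorem A, and proves Theorem B.

\section{Preliminaries}

\subsection{Real algebraic sets and rationality}
We follow \cite{BCR} and \cite{FMQ} for the terminology. If $X$ is an irreducible real algebraic set, $\Pol(X)$ is its ring of polynomial functions and $\K(X)$ its field of rational functions. A field extension $F\to L$ is stably rational if some field $L(t_1,\ldots,t_N)$ is purely transcendental over $F$. We say that $X$ is stably rational if $\R\to\K(X)$ is so. We say that $X$ is geometrically rational if $\K(X)\otimes_{\R}\C$ is purely transcendental over $\C$.

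If $X$ is compact and nonsingular, it is biregularly isomorphic to the real locus of a smooth projective variety with the same function field. Indeed, resolve the singularities of its projective closure without changing the smooth locus. In the real locus of the resolution, $X$ is both compact and dense.

\subsection{Sums of squares}
For a vector $x$ with coordinates in a commutative ring, we write $|x|^2=x_1^2+\cdots+x_k^2$. The corresponding quadratic form is denoted by $k\langle1\rangle$. An element of a field is totally positive if it is positive for every ordering. We use three classical results, for which we refer to \cite[Ch. VII, X, XI]{Lam}.

\begin{itemize}
\item (Pfister) In a field of transcendence degree at most $n$ over $\R$, every totally positive element is a sum of $2^n$ squares.
\item (Pfister) If $a\neq 0$ is a sum of $2^n$ squares, then $a\cdot2^n\langle1\rangle\simeq 2^n\langle1\rangle$. If $2^n\langle1\rangle$ is isotropic, it is hyperbolic.
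\item (Springer) A quadratic form which becomes isotropic over a field extension of odd degree is isotropic.
\end{itemize}

Applying the first two statements to blocks of $2^n$ variables, we obtain:

\begin{lem}\label{similar}
Let $E$ be a formally real field of transcendence degree at most $n$ over $\R$, let $a\in E$ be totally positive, and let $k$ be a multiple of $2^n$. There is a matrix $A\in\mathrm{GL}_k(E)$ such that $|Ax|^2=a|x|^2$ identically in $x$.
\end{lem}

For $k\geq2$ and $a\in E^*$, the affine quadric $|x|^2=a$ is smooth and geometrically integral. It has an $E$-point if and only if $k\langle1\rangle\perp\langle-a\rangle$ is isotropic. In that case it is rational over $E$, by projection from the point.

\subsection{The sets $X_{f,k}$}
It is convenient to allow regular functions and other bases.

\begin{defn}
A regular function $f$ on a nonsingular irreducible real algebraic set $Y$ is admissible if $0$ is a regular value of $f$ and $\Omega_f=\{f\geq0\}$ is compact and non-empty. We then set
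$$X_{f,k}=\{(b,x)\in Y\times\R^k\mid |x|^2=f(b)\}.$$
\end{defn}

For $k\geq 2$, the set $X_{f,k}$ is compact, nonsingular and irreducible. Its function field is that of the quadric $|x|^2=f$ over $\K(Y)$. This field is unchanged when $f$ is multiplied by a non-zero square.

The function $f_l(b,v)=f(b)-|v|^2$ is admissible on $Y\times\R^l$, and
\begin{equation}\label{shift}
X_{f,k+l}=X_{f_l,k}.
\end{equation}

\section{Monoreal polynomials and stable rationality}

Throughout this section, $F$ is a formally real field of finite transcendence degree $r$ over $\R$. We extend the terminology of \cite{FMQ2} to reducible polynomials.

\begin{defn}
A polynomial $G\in F[s]$ is monoreal if it has exactly one root in every real closed field containing $F$, and this root is simple.
\end{defn}

A monoreal polynomial has odd degree. If its root lies in $F$, then $G$ is the product of a linear polynomial and a totally positive one. In that case Lemma \ref{similar} shows that $|x|^2=G(s)$ is rational when $2^{r+1}$ divides $k$. The next theorem says that, stably, the root need not lie in $F$.

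\begin{thm}\label{monoreal}
Let $G\in F[s]$ be monoreal of degree $d$, and let $k\geq d$ be a multiple of $2^{r+1}$. Then the hypersurface $|x|^2=G(s)$ of $\mathbb A^{k+1}_F$ is stably rational over $F$.
\end{thm}

\subsection{Reduction to the irreducible case}
Write $G=cG_1G_2$, where $c\in F^*$, the polynomials $G_1,G_2$ are monic, and $G_1$ is irreducible of odd degree $d_1$. In every real closed field containing $F$, the factor $G_1$ has a root, so $G_2$ has none. Hence $G_1$ is monoreal and $G_2(s)$ is totally positive in $F(s)$.

By Lemma \ref{similar}, an $F(s)$-linear change of $x$ removes the factor $G_2$. Moreover, $c^{d_1}G_1(s)$ differs from $cG_1(s)$ by a square, and is a monic irreducible monoreal polynomial in the variable $cs$.

We may therefore assume, for the rest of the proof of Theorem \ref{monoreal}, that $G$ is monic and irreducible. Let $K=F(\alpha)$ be the extension generated by a root of $G$. It has odd degree $d$ and is formally real.

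\subsection{An auxiliary variety}
Consider the following two varieties over $F(s)$:
$$V:\ |x|^2=G(s),\qquad\qquad W=\mathrm{R}_{K(s)/F(s)}\bigl(|z|^2=s-\alpha\bigr),$$
where $\mathrm R$ denotes Weil restriction. Thus a point of $W$ over a field $E\supset F(s)$ is a vector $z\in(K\otimes_FE)^k$ with $|z|^2=s-\alpha$. Over an algebraic closure, $W$ is a product of $d$ smooth affine quadrics. Hence $V$ and $W$ are geometrically integral. We write $L_V$ and $L_W$ for their function fields, and we have to prove that $L_V$ is stably rational over $F$.

\begin{prop}\label{compare}
The fields $L_V$ and $L_W$ have a common purely transcendental extension of finite type, compatible with their inclusions of $F(s)$.
\end{prop}

\begin{proof}
The quotient $H(s)=G(s)/(s-\alpha)$ is a monic polynomial over $K$. In any real closed field containing $K$, the element $\alpha$ is the only root of $G$ and is simple, so $H$ has no root. Therefore $H(s)$ is totally positive in $K(s)$, a field of transcendence degree $r+1$ over $\R$. By Lemma \ref{similar}, the quadrics
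\begin{equation}\label{two}
|x|^2=G(s)\qquad\text{and}\qquad|z|^2=s-\alpha
\end{equation}
are isomorphic over $K(s)$.

Let $E$ be a field containing $F(s)$, and write $K\otimes_FE=E_1\times\cdots\times E_p$ as a product of fields. Each $E_i$ contains $K(s)$. The isomorphism between the quadrics \eqref{two} gives
$$W_E\simeq\prod_{i=1}^p\mathrm R_{E_i/E}(V_{E_i}).$$

Assume that $V$ has an $E$-point. Then each $V_{E_i}$ is rational over $E_i$. Weil restriction preserves non-empty open subsets and affine spaces, so $W_E$ is rational over $E$.

Assume now that $W$ has an $E$-point. Then $V$ has a point over every $E_i$. Since $\sum_i[E_i:E]=d$ is odd, one of these degrees is odd. By Springer's theorem $V$ has an $E$-point, and so $V_E$ is rational over $E$.

We apply the first statement to $E=L_V$ and the second to $E=L_W$, using the generic points. It follows that the function field of $V\times_{F(s)}W$ is purely transcendental over both $L_V$ and $L_W$.
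\end{proof}

The advantage of $W$ is that its equations are quadratic in all the variables, whatever the degree of $G$.

\begin{prop}\label{linear}
The field $L_W$ is purely transcendental over $F$.
\end{prop}

\begin{proof}
Regard $K^k\times F$ as an affine space over $F$, with coordinates $(z,s)$. Let $\mathcal W$ be the closed subscheme defined by $|z|^2+\alpha=s$. Then $W$ is the generic fibre of $s:\mathcal W\to\mathbb A^1_F$.

Choose an $F$-linear decomposition $K=F\oplus K_0$, with projections $\pi:K\to F$ and $\pi_0:K\to K_0$. Write $z=u+w$ with $u\in F^k$ and $w\in K_0^k$. We have $|u|^2\in F$ and $\sum_iu_iw_i\in K_0$. The equations of $\mathcal W$ are therefore
\begin{align}
2\sum_{i=1}^ku_iw_i&=-\pi_0(|w|^2+\alpha),\label{lin}\\
s&=|u|^2+\pi(|w|^2+\alpha).\label{ess}
\end{align}
Equation \eqref{ess} eliminates $s$. For fixed $w$, equation \eqref{lin} is a system of $d-1$ linear equations in the $k$ unknowns $u_i$, whose matrix is $2w$.

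Let $U$ be the dense open subset of the affine space $K_0^k$ where this matrix has rank $d-1$, and let $\mathcal W^\circ$ be its preimage in $\mathcal W$. Then $\mathcal W^\circ\to U$ is a Zariski locally trivial bundle of affine spaces of dimension $k-d+1\geq1$. So $\mathcal W^\circ$ is integral and rational over $F$.

The fibre over an $F$-point of $U$ is an affine subspace of $F^k$ of positive dimension. Since $F$ is formally real, $|u|^2$ is not constant on it. Thus $s:\mathcal W^\circ\to\mathbb A^1_F$ is dominant. Its generic fibre is a non-empty open subset of the integral variety $W$, so $L_W$ is the function field of $\mathcal W^\circ$.
\end{proof}

Propositions \ref{compare} and \ref{linear} together prove Theorem \ref{monoreal}.

\begin{ex}
The curve in the normalization of Koll\'ar's surface corresponds to the monoreal polynomial $s^3-1-z^2$ over $F=\R(z)$. Taking $k=4$, we find that the fivefold
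$$x_1^2+x_2^2+x_3^2+x_4^2+z^2=s^3-1$$
is stably rational over $\R$. The factor $s^2+s+1$ of the right-hand side cannot be removed by a linear change as in Lemma \ref{similar}, because the number of squares is odd.
\end{ex}

\section{Contractible domains}

\subsection{The convex case}
A general line through a boundary point of a convex body meets the boundary in exactly one other point. This is how monoreal polynomials enter.

\begin{prop}\label{convex}
Let $f$ be an admissible polynomial of degree $D$ on $\R^m$, with $\Omega_f$ convex. Then $X_{f,k}$ is stably rational for every multiple $k\geq D$ of $2^m$.
\end{prop}

\begin{proof}
After a translation we may assume that $f(0)=0$. Write $f=\varphi_1+\cdots+\varphi_D$ as a sum of homogeneous parts. We have $\varphi_1\neq0$ because $0$ is a regular value. The degree $D$ is even because $f$ is negative outside a compact set.

Let $y=(y_2,\ldots,y_m)$, let $e=(1,y)$, and put $F=\R(y)$. The substitution $b=e/s$ identifies $\R(b_1,\ldots,b_m)$ with $F(s)$. Set
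$$G(s)=s^Df(e/s)=\varphi_1(e)s^{D-1}+\cdots+\varphi_D(e)\in F[s].$$
Since $s^D$ is a square, $\K(X_{f,k})$ is the function field of $|x|^2=G(s)$.

Give $y$ a real value with $\varphi_1(e)\varphi_D(e)\neq0$. The line $\R e$ is transverse to $\partial\Omega_f$ at the origin, so it meets the interior of $\Omega_f$. By convexity, it meets $\partial\Omega_f=f^{-1}(0)$ in exactly one other point. It is transverse there too, because the tangent hyperplane at that point is a supporting hyperplane and so misses the interior. As $G(0)\neq0$, the specialized polynomial $G$ has exactly one real root, and this root is simple.

By the Tarski--Seidenberg principle, the same statement holds for the values of $y$ in any real closed extension of $\R$. In particular it holds for the generic value in any real closed field containing $F$. So $G$ is monoreal. We apply Theorem \ref{monoreal} with $r=m-1$, and conclude since $F$ is purely transcendental over $\R$.
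\end{proof}

\begin{rem}\label{regular}
The proposition extends to an admissible regular function $f=P/Q$, where $Q$ has no real zero. Indeed, $PQ=fQ^2$ is an admissible polynomial which defines the same domain and the same function fields. The bound becomes $k\geq\deg(PQ)$.
\end{rem}

\begin{ex}
Let $D\geq 2$ be even. Every polynomial of degree $D$ sufficiently close to $1-|b|^2-|b|^D$ is admissible and defines a convex domain. So for fixed $m$, $D$ and $k$ as in Proposition \ref{convex}, stable rationality holds on a non-empty Euclidean open subset of the space of all polynomials of degree $D$.
\end{ex}

\subsection{Making a ball convex}
The next lemma is a real form of the approximation theorem of Anders\'en and Lempert \cite{AL}; compare \cite{KM} for spheres. We include the argument.

\begin{lem}\label{runge}
Let $\Omega\subset\R^m$ be a smoothly embedded closed $m$-dimensional ball. There is a biregular automorphism $\Phi$ of $\R^m$ such that $\Phi^{-1}(\Omega)$ is convex.
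\end{lem}

\begin{proof}
We may assume $m\geq 2$. Let $B$ be the closed unit ball. By the disc theorem, $\Omega=\psi(B)$, where $\psi$ is the time-one map of a compactly supported time-dependent smooth vector field. We first show that $\psi$ is a limit of biregular automorphisms, in the $C^2$ topology on $2B$.

Call a vector field elementary if it has one of the forms
$$c\,\lambda(b)^n\,v\qquad\text{or}\qquad c\,\lambda(b)^{n}\mu(b)\,v.$$
Here $c\in\R$, $n\geq 0$, $v\in\R^m$, and $\lambda,\mu$ are linear forms with $\lambda(v)=0$ and $\mu(v)=1$.

Every polynomial vector field is a finite sum of elementary ones. Indeed, a field of the second kind has divergence $c\lambda^n$, and powers of linear forms span all polynomials. So it suffices to treat divergence-free fields. Those which are homogeneous of degree $n$ form an irreducible representation of $\mathrm{GL}_m(\R)$, in which the fields of the first kind span a non-zero invariant subspace.

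The flows of the elementary fields at time $\tau$ are
$$b\mapsto b+\tau c\lambda(b)^nv\qquad\text{and}\qquad b\mapsto b+\bigl(\exp(\tau c\lambda(b)^n)-1\bigr)\mu(b)v.$$
The first is a polynomial automorphism. In the second, replace $\exp$ by a Taylor polynomial $T$ of even degree, which is positive on $\R$. The resulting map preserves $\lambda$ and multiplies $\mu$ by $T(\tau c\lambda^n)$. Its inverse is given by the same formula with $1/T$ in place of $T$, so it is biregular. Thus elementary flows are limits of biregular automorphisms, uniformly on compact sets with all derivatives.

Now approximate the field defining $\psi$, on a large ball, by a field which is polynomial in $b$ and piecewise constant in time. The flow of a finite sum of vector fields with flows $\phi^1,\ldots,\phi^q$ is the limit of $(\phi^1_{\tau/N}\circ\cdots\circ\phi^q_{\tau/N})^N$. The convergence is uniform, with all derivatives, on compact subsets of the domain of the flow. This is the usual product formula \cite[Sect. 4.8]{Fo}, applied to the fields and to their prolongations to jets. The approximation statement follows.

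Choose a biregular automorphism $\Phi$ such that $\chi=\psi^{-1}\circ\Phi$ is $C^2$-close to the identity on $2B$. Then $\chi(2B)$ contains $B$, and the function $|\chi|^2$ is convex on $2B$. Since $\chi$ is injective on $\R^m$, we get
$$\Phi^{-1}(\Omega)=\chi^{-1}(B)=\{b\in2B\mid|\chi(b)|^2\leq1\},$$
which is convex.
\end{proof}

\begin{cor}\label{ball}
Let $f$ be admissible on $\R^m$, with $\Omega_f$ diffeomorphic to a ball. Then $X_{f,k}$ is stably rational for every sufficiently large multiple $k$ of $2^m$.
\end{cor}

\begin{proof}
Take $\Phi$ as in Lemma \ref{runge}. The regular function $f\circ\Phi$ is admissible and defines a convex domain, and $X_{f\circ\Phi,k}$ is biregularly isomorphic to $X_{f,k}$. We conclude by Proposition \ref{convex} and Remark \ref{regular}.
\end{proof}

\subsection{Proof of Theorem A}
The convex case is Proposition \ref{convex}, and the case of a ball is Corollary \ref{ball}. Assume only that $\Omega_f$ is contractible. For $i\geq0$, set
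$$\Omega_i=\Omega_{f_i}=\{(b,v)\in\R^m\times\R^i\mid|v|^2\leq f(b)\}.$$
This is a compact smooth manifold with boundary, of dimension $m+i$. It deformation retracts onto $\Omega_f$, so it is contractible.

Since $\Omega_{l-1}$ is contractible of dimension at least two, its boundary is connected, by Lefschetz duality. The boundary of $\Omega_l$ is the union of two copies of $\Omega_{l-1}$ along their common boundary. By van Kampen's theorem, it is simply connected.

A compact contractible manifold of dimension at least six with simply connected boundary is diffeomorphic to a ball, by the $h$-cobordism theorem \cite[\S9, Prop. A]{Mi}. So Corollary \ref{ball} applies to $f_l$ on $\R^{m+l}$. By \eqref{shift}, the set $X_{f,k}=X_{f_l,k-l}$ is stably rational whenever $k-l$ is a sufficiently large multiple of $2^{m+l}$. \qed

\section{Domains which are not contractible}

\subsection{An obstruction}
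In Corollary \ref{ball}, it is not enough to assume that $\Omega_f$ is connected, or even $(m-2)$-connected. We show this with an unramified class, following the method of Colliot-Th\'el\`ene and Ojanguren \cite{CO}.

\begin{prop}\label{shell}
Let $m\geq2$, let $f=(|b|^2-1)(4-|b|^2)$, and let $k\geq m$ be a power of two. Then $X_{f,k}$, which is diffeomorphic to $S^{m-1}\times S^k$, is not stably rational.
\end{prop}

\begin{proof}
Put $h=|b|^2-1$, and consider the Pfister form $\rho=k\langle1,-h\rangle$ over $\R(b)$. It is anisotropic, since it is definite at the orderings where $h<0$. Let $E$ be a purely transcendental extension of finite type of $\K(X_{f,k})$.

We first claim that $\rho_E$ is not hyperbolic. Otherwise $\rho$ would be hyperbolic over $\K(X_{f,k})$, which is the function field of the form $q=k\langle1\rangle\perp\langle-f\rangle$. By the Cassels--Pfister subform theorem \cite[Ch. X, \S4]{Lam}, the form $q$ would then be a subform of $\rho$. But at an ordering where $|b|^2>4$, the form $q$ is positive definite of dimension $k+1$, whereas $\rho$ has type $(k,k)$. This proves the claim.

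Next, let $\nu$ be a discrete valuation of $E$, trivial on $\R$, with residue field $\kappa$. We claim that the second residue of $\rho_E$ at $\nu$ is zero. This is clear if $\nu(h)$ is even. If $\nu(h)$ is odd, the residue is a scalar multiple of $k\langle1\rangle$, so it suffices to show that $k\langle1\rangle$ is isotropic over $\kappa$.

If $\nu(h)>0$, then $|x|^2=h(3-h)$ has odd valuation. If $\nu(h)<0$, then $|b|^2=h+1$ has odd valuation. In both cases, a sum of at most $k$ squares has odd valuation. Dividing by a term of smallest valuation and reducing to $\kappa$ gives the required isotropic vector.

Suppose that $E$ is purely transcendental over $\R$. By Milnor's exact sequence \cite[Ch. IX, \S3]{Lam}, applied to one variable at a time, a Witt class over $E$ all of whose second residues vanish comes from the Witt group of $\R$. It is therefore determined by its signature at any ordering. Since $h(3-h)$ is a sum of squares in $E$, the element $h$ is totally positive, and $\rho_E$ has signature zero. So $\rho_E$ is hyperbolic, a contradiction.
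\end{proof}

\subsection{Geometrically rational models}
Over $\C$, the equation $x_1^2+x_2^2=f$ defines a rational variety as soon as the base is rational. So for Theorem B it suffices to find $M\times[-1,1]$ inside a rational variety of the same dimension. We use a dilatation, of the kind which appears in N\'eron's smoothing process and in \cite{NS}.

\begin{lem}\label{collar}
Let $N$ be a compact nonsingular irreducible real algebraic set of dimension $n$. There is a smooth projective variety of dimension $n+1$, rational over $\R$, whose real locus contains an open subset diffeomorphic to $N\times\R$.
\end{lem}

\begin{proof}
By the primitive element theorem, $\K(N)$ is generated over $\R$ by $n+1$ elements of $\Pol(N)$. They define a homomorphism $\R[y]=\R[y_0,\ldots,y_n]\to\Pol(N)$, whose kernel is a principal prime ideal $(h)$. The localization $\SO=\R[y]_{(h)}$ is a discrete valuation ring with residue field $\K(N)$.

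Lift a finite set of generators of $\Pol(N)$ to $\SO$, and let $A\subset\SO$ be the $\R[y]$-algebra generated by these lifts. Reduction modulo $h$ maps $A$ onto $\Pol(N)$, with kernel $J=A\cap h\SO$. Choose generators $j_1,\ldots,j_p$ of $J$. Using a common denominator, write
$$j_i=\frac{h\,c_i}{a},\qquad c_i,a\in\R[y],\quad a\notin(h).$$

Set $t=h/a$ and $A'=A[t]\subset\SO$. Reduction modulo $h$ still maps $A'$ onto $\Pol(N)$, and its kernel is generated by $J$ and $t$. Since $j_i=c_it$, we obtain
$$A'/tA'\simeq\Pol(N).$$
The ring $A'$ is a finitely generated domain with fraction field $\R(y)$. At every point of $N$ its quotient by $t$ is regular. Hence $A'$ is regular at that point, and $t$ belongs to a regular system of parameters.

So the real locus of $\operatorname{Spec}A'$ is a manifold near $N$, and $N$ is a compact regular level set of $t$. It therefore has a neighbourhood diffeomorphic to $N\times\R$. It remains to take a projective closure of $\operatorname{Spec}A'$, and a resolution of singularities which is an isomorphism over the smooth locus.
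\end{proof}

\begin{proof}[Proof of Theorem B]
By the Nash--Tognoli theorem \cite[Thm. 14.1.10]{BCR}, the manifold $M$ is diffeomorphic to a nonsingular real algebraic set $N$, which is irreducible since $M$ is connected. Let $Y$ be the real locus given by Lemma \ref{collar}, regarded as a compact nonsingular real algebraic set. It contains $M\times\R$ as an open subset.

Choose a smooth function $g$ on $Y$ which equals $1-t^2$ on $M\times[-2,2]$, where $t$ is the second coordinate, and which is negative elsewhere. The hypersurface $x_1^2+x_2^2=g$ of $Y\times\R^2$ is a compact regular level set, equal to $M\times S^2$. Let $f$ be a polynomial function on $Y$ sufficiently close to $g$ in the $C^1$ topology. Then $f$ is admissible, and $X_{f,2}$ is diffeomorphic to $M\times S^2$.

Over $\C$, the equation reads $(x_1+ix_2)(x_1-ix_2)=f$. Hence
$$\K(X_{f,2})\otimes_\R\C=(\K(Y)\otimes_\R\C)(x_1+ix_2),$$
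which is purely transcendental over $\C$. Finally, $X_{f,2}$ is compact and nonsingular, so it is the real locus of a smooth projective variety with the same function field.
\end{proof}

\begin{thebibliography}{FMQ2}

\bibitem[AL]{AL} E. Anders\'en, L. Lempert, \emph{On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. 110 (1992), 371--388.

\bibitem[BCSS]{BCSS} A. Beauville, J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, P. Swinnerton-Dyer, \emph{Vari\'et\'es stablement rationnelles non rationnelles}, Ann. of Math. 121 (1985), 283--318.

\bibitem[BW]{BW} O. Benoist, O. Wittenberg, \emph{The Clemens--Griffiths method over non-closed fields}, Algebr. Geom. 7 (2020), 696--721.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[CO]{CO} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. 97 (1989), 141--158.

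\bibitem[CP]{CP} J.-L. Colliot-Th\'el\`ene, A. Pirutka, \emph{Certaines fibrations en surfaces quadriques r\'eelles}, preprint, 2024.

\bibitem[CPS]{CPS} J.-L. Colliot-Th\'el\`ene, A. Pirutka, F. Scavia, \emph{Vari\'et\'es r\'eelles semi-alg\'ebriquement connexes non stablement rationnelles}, preprint, 2025.

\bibitem[Co]{Co} A. Comessatti, \emph{Fondamenti per la geometria sopra le superficie razionali dal punto di vista reale}, Math. Ann. 73 (1912), 1--72.

\bibitem[FMQ]{FMQ} G. Fichou, J.-P. Monnier, R. Quarez, \emph{Integral closures in real algebraic geometry}, arXiv:1810.07556.

\bibitem[FMQ2]{FMQ2} G. Fichou, J.-P. Monnier, R. Quarez, \emph{Real radiciality and monoreal extensions}, arXiv:2607.03408.

\bibitem[Fo]{Fo} F. Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, second edition, Springer, 2017.

\bibitem[HKT]{HKT} B. Hassett, J. Koll\'ar, Y. Tschinkel, \emph{Rationality of even-dimensional intersections of two real quadrics}, Comment. Math. Helv. 97 (2022), 183--207.

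\bibitem[Kh]{Kh} V. Kharlamov, \emph{Vari\'et\'es de Fano r\'eelles (d'apr\`es C. Viterbo)}, S\'eminaire Bourbaki, Exp. 872, Ast\'erisque 276 (2002), 189--206.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{The Nash conjecture for nonprojective threefolds}, Contemp. Math. 312 (2002), 137--152.

\bibitem[KM]{KM} J. Koll\'ar, F. Mangolte, \emph{Cremona transformations and diffeomorphisms of surfaces}, Adv. Math. 222 (2009), 44--61.

\bibitem[Lam]{Lam} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem[Mi]{Mi} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem[Na]{Na} J. Nash, \emph{Real algebraic manifolds}, Ann. of Math. 56 (1952), 405--421.

\bibitem[NS]{NS} J. Novacoski, M. Spivakovsky, \emph{Reduction of local uniformization to the rank one case}, in Valuation theory in interaction, Eur. Math. Soc., 2014, 404--431.

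\end{thebibliography}

\end{document}
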